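\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The large volume viscosity limit]{From large volume viscosity to
inhomogeneous incompressible flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Danchin and Mucha: in the two-dimensional
torus, the compressible Navier-Stokes equations with large data have regular
solutions on any prescribed time interval if the volume viscosity is large
enough, and these solutions converge to an inhomogeneous incompressible flow.
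Once the pressure is absorbed in the effective velocity, one maximal regularity
estimate bounds the Lipschitz norm of the velocity independently of the density
gradient, so that no transport estimate with loss is needed. We also correct the
dependence on the viscosity in one inequality of the original statement.
\end{abstract}
\maketitle

\section{Introduction}

We study the barotropic Navier-Stokes system in $\T^2=(\R/2\pi\Z)^2$:
\begin{equation}\label{CNS}
\begin{array}{l}
\rho_t+\div(\rho v)=0,\\[1ex]
\rho(v_t+v\cdot\nabla v)-\Delta v-\nu\nabla\div v+\nabla P(\rho)=0,
\end{array}
\qquad(\rho,v)|_{t=0}=(\rho_0,v_0).
\end{equation}
The shear viscosity is normalized to $1$, the pressure $P$ is a $C^1$ function,
and $\bar\rho>0$ will denote a reference density. A large volume viscosity $\nu$
penalizes $\div v$, so the expected limit for $\nu\to+\infty$ is
\begin{equation}\label{INS}
\eta_t+u\cdot\nabla\eta=0,\qquad
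\eta(u_t+u\cdot\nabla u)-\Delta u+\nabla\Pi=0,\qquad \div u=0.
\end{equation}

R. Danchin and P.B. Mucha justified this limit for nearly constant densities in
\cite{DM-AM}, then for large variations of density in \cite{DM}. The latter
proof rests on an estimate with loss of integrability for the transport
equation, due to B. Desjardins and based on the Trudinger inequality, and on two
successive rounds of density and maximal regularity estimates. Later works
reach global existence and allow for vacuum or discontinuous densities, see
\cite{DM-rip,LX,LZ}. Their tools are heavier. For instance, \cite{DM-rip} and
\cite{LX} use time weighted estimates of the material derivative, combined with
a logarithmic interpolation inequality in the first case, and with
Hardy-$BMO$ duality and a Beale-Kato-Majda inequality in the second.

Our purpose is to obtain the results of \cite{DM} by a direct argument.
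We denote by $\|\cdot\|_p$ the norm of $L_p(\T^2)$ and by $\|\cdot\|_{s,p}$ that
of $L_s(0,t;L_p(\T^2))$. We put $W:=W^{2-2/q}_q(\T^2)$,
$\cQ:=\nabla\Delta^{-1}\div$ and $\cP:={\rm Id}-\cQ$, where $\Delta^{-1}$
vanishes on constants.

\begin{thm}\label{th:1}
Let $0<\rho_*<\rho^*$. There exist $q\in(2,3)$ and $C\geq1$, depending only on
$\rho_*$ and $\rho^*$, with the following property. Let $T>0$ and
$$2\rho_*\leq\rho_0\leq\tfrac12\rho^*,\qquad\nabla\rho_0\in L_q,\qquad v_0\in W.$$
There is $\nu_0$, depending only on $T,\rho_*,\rho^*,P$ and on upper bounds for
$\|\nabla\rho_0\|_q$ and $\|v_0\|_W$, such that if $\nu\geq\nu_0$ and
$\nu^{1/2}\|\div v_0\|_2\leq1$, then \eqref{CNS} has a unique solution on $[0,T]$
with $\rho_*\leq\rho\leq\rho^*$ and
\begin{equation}\label{class}
v\in\cC([0,T];W),\qquad v_t,\nabla^2v\in L_q((0,T)\times\T^2),\qquad
\rho\in\cC([0,T];W^1_q).
\end{equation}
For all $t\in[0,T]$, it satisfies
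$\|\rho(t)-\bar\rho\|_2\leq1+\|\rho_0-\bar\rho\|_2$ and
\begin{gather}
\|v(t)\|_{H^1}+\nu^{\frac12}\|\div v(t)\|_2
+\|\nabla v,\nabla^2v,v_t,\nu^{\frac12}\nabla\div v\|_{2,2}\leq E,\label{E0}\\
\|\nabla\rho(t)\|_q\leq R(t):=(1+\|\nabla\rho_0\|_q)
\exp\bigl(t^{\frac1{q'}}I(t)\bigr),\label{E2}\\
V(t)\leq C\bigl(I(t)+\nu^{\frac1{q'}}\|\cQ v_0\|_W+C_Pt^{\frac1q}R(t)\bigr),
\label{E1}
\end{gather}
where
$V(t):=\|v\|_{L_\infty(0,t;W)}+\|v_t,\nabla^2v,\nu\nabla\div v\|_{q,q}$,
$C_P:=1+\max_{[\rho_*,\rho^*]}|P'|$,
$$E:=Ce^{C\|v_0\|_2^4}(1+\|v_0\|_{H^1})\andf
I(t):=C\bigl(\|v_0\|_W+t^{\frac1q-\frac14}E^2\bigr).$$
\end{thm}

\begin{thm}\label{th:2}
Assume in addition that $\div v_0=0$. Let $(\rho_\nu,v_\nu)$ be the above
solution, and $(\eta,u)$ the global solution of \eqref{INS} with the same data.
Then, for $\nu\geq\nu_0$,
\begin{multline*}
\sup_{t\leq T}\bigl(\|\rho_\nu-\eta\|_2^2+\|\cP v_\nu-u\|_2^2
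+\|\nabla\cQ v_\nu\|_2^2\bigr)\\
+\int_0^T\bigl(\|\nabla(\cP v_\nu-u)\|_2^2+\|\nabla\cQ v_\nu\|_{H^1}^2\bigr)dt
\leq C_{0,T}\,\nu^{-1},
\end{multline*}
where $C_{0,T}$ depends on the same quantities as $\nu_0$.
\end{thm}

These are Theorems 1.2 and 1.3 of \cite{DM} (we refer to the arXiv version).
The inequalities differ from those stated there in three respects.
\begin{itemize}
\item The term $\nu^{1/q'}\|\cQ v_0\|_W$, which vanishes if $\div v_0=0$, is
missing in \cite{DM}, and \emph{the inequality is false without it}. Indeed, the
trace theorem applied to $\tau\mapsto\cQ v(\tau/\nu)$ on $[0,1]$ gives
$$\nu^{\frac1{q'}}\|\cQ v_0\|_W\leq C\|v_t,\nu\nabla\div v\|_{q,q}
\quad\hbox{for }\ t\geq\nu^{-1}.$$
The data $v_0=\nu^{-1/2}\nabla\varphi$, with $\varphi$ smooth and
$\|\Delta\varphi\|_2=1$, are admissible and bounded in $W$, yet they give
$V(T)\geq c\,\nu^{1/2-1/q}\to+\infty$.
\item Our constants depend on $\rho_*$ and $\rho^*$, as do those produced by the
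proof in \cite{DM}. This is unavoidable: for the solution $\rho\equiv\bar\rho$,
$v=e^{-t/\bar\rho}(\sin x_2,0)$, the norm $\|\nabla v\|_{2,2}$ at $t=\bar\rho$ is of
order $\bar\rho^{1/2}$.
\item With these two corrections, the last two bounds of \cite{DM} read
\begin{equation}\label{old}
\|\nabla\rho(t)\|_q\leq R_0(t),\qquad
V(t)\leq C\bigl(\|v_0\|_W+\nu^{\frac1{q'}}\|\cQ v_0\|_W+C_Pt^{\frac1q}R_0(t)\bigr),
\end{equation}
where $R_0$ is defined like $R$, with $I$ replaced by
$$I_0(t):=C\Bigl(\|v_0\|_W+C_Pt^{\frac1q}(1+\|\nabla\rho_0\|_q)
\exp\bigl(CE_0^2\,t\,e^{C\|v_0\|_2^4}\bigr)\Bigr)$$
and $E_0:=1+\|v_0\|_{H^1}+\|\rho_0-\bar\rho\|_2$. They are derived there for
$t\geq1$. In that range they follow from \eqref{E2} and \eqref{E1}, which have
one exponential less in $t$: for a larger $C$ in $I_0$, we have $I\leq I_0$ and
$E^2\leq R_0$. For completeness, the appendix establishes \eqref{old} for $t<1$
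too. It is not used anywhere else.
\end{itemize}

Let us explain the method. The obstacle is a loop: bounding $\nabla\rho$
requires $\nabla v\in L_1(0,T;L_\infty)$, while bounding $\nabla v$ by maximal
regularity requires a control of $\nabla P$. We break it with the effective
velocity
$$w:=v-(1+\nu)^{-1}\nabla\Delta^{-1}P(\rho),$$
in whose equation the pressure appears only with a factor $\nu^{-1}$. For large
$\nu$, the Lipschitz bound thus does not depend on the bound assumed for
$\nabla\rho$, and the classical transport estimate closes the argument. To cope
with $\div v_0\neq0$, we take a time exponent $r$ slightly \emph{below} $2$ and a
space exponent $q$ slightly above $2$. The initial layer then costs
$\nu^{1/r'}\|\div v_0\|_2$, which tends to $0$.

The ingredients are not new. The effective velocity comes from the works of
D. Hoff \cite{Hoff} and B. Haspot \cite{Haspot}. It was combined with
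$L_r(L_q)$ maximal regularity by R. Danchin, F. Fanelli and M. Paicu \cite{DFP},
for short times and nearly constant densities. The treatment of a merely bounded
density by perturbation around $L_2$, in the spirit of N. Meyers \cite{Meyers},
is that of \cite[Section 4]{DM}; we prove the mixed norm version that we need.
What we add is that, together, they give the Lipschitz bound at once, uniformly
in $\nu$.

\medbreak
We close this introduction with our conventions. The constants $C$ depend only
on $\rho_*,\rho^*$ and $q$, and $q$ will be fixed in terms of $\rho_*$ and $\rho^*$.
The constants implicit in $\cO(\cdot)$ may also depend on $T$, on $P$, and on
upper bounds for $\|v_0\|_W$ and for the number $M$ in \eqref{H} below. We write
$o(1)$ for $\cO(\nu^{-\alpha})$ with some $\alpha>0$, and take $\nu\geq1$ so large
that the finitely many such terms are as small as required. Finally, we set
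$$\lambda:=1+\nu\andf L:=\Delta+\nu\nabla\div=\Delta\cP+\lambda\Delta\cQ.$$
Since $\cP$ and $\cQ$ are bounded on $L_p$, we have
\begin{equation}\label{ell}
\|\nabla^2g,\nu\nabla\div g\|_p\leq C\|Lg\|_p\quad\hbox{for }\ p\in\{2,q\}.
\end{equation}

\section{Energy estimates for the effective velocity}\label{s:energy}

Let $q\in(2,3)$. We consider data as in Theorem \ref{th:1}, and a solution with
the regularity \eqref{class} on some interval $[0,t]$, $t\leq T$, on which
\begin{equation}\label{H}
\rho_*\leq\rho\leq\rho^*\andf\|\nabla\rho\|_q\leq M.
\end{equation}
Set $z:=\lambda^{-1}\nabla\Delta^{-1}P(\rho)$ and $w:=v-z$. As $Lz=\nabla P$, we have
\begin{equation}\label{eq:w}
\rho w_t-Lw=-\rho(v\cdot\nabla v+z_t).
\end{equation}
H\"older and Sobolev inequalities give
\begin{equation}\label{prod}
\|\div(\rho g)\|_2\leq C(1+\|\nabla\rho\|_q)\|g\|_{H^1}.
\end{equation}
Since $P(\rho)_t=-P'(\rho)\div(\rho v)$ and $\nabla\Delta^{-1}$ maps $L_2$ to $L_q$,
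it follows that
\begin{equation}\label{eq:z}
\|z\|_{W^2_q}=\cO(\nu^{-1})\andf\|z_t\|_q=\cO(\nu^{-1})\|v\|_{H^1}.
\end{equation}
In particular, $w_0:=w(0)$ satisfies $\cP w_0=\cP v_0$ and
$\nu^{1/2}\|\div w_0\|_2\leq2$. We shall also use the following identity,
obtained by expanding the square:
\begin{equation}\label{square}
\frac d{dt}\bigl(\|\nabla g\|_2^2+\nu\|\div g\|_2^2\bigr)
+\int_{\T^2}\Bigl(\rho|g_t|^2+\frac{|Lg|^2}\rho\Bigr)dx
=\int_{\T^2}\frac{|\rho g_t-Lg|^2}\rho\,dx.
\end{equation}

\begin{prop}\label{p:energy}
For large $\nu$, Inequality \eqref{E0} and the bound for $\|\rho-\bar\rho\|_2$ hold
on $[0,t]$, and
\begin{equation}\label{eq:N}
N(t):=\|v\cdot\nabla v\|_{q,q}\leq Ct^{\frac1q-\frac14}E^2.
\end{equation}
\end{prop}

\begin{proof}
Testing the momentum equation by $v$ gives
$$\frac12\frac d{dt}\int_{\T^2}\rho|v|^2dx+\|\nabla v\|_2^2+\nu\|\div v\|_2^2
=\int_{\T^2}P\div v\,dx\leq\frac\nu2\|\div v\|_2^2+\cO(\nu^{-1}).$$
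Hence, with $a:=1+\|v_0\|_2$,
\begin{equation}\label{basic}
\|v\|_{\infty,2}+\|\nabla v,\nu^{\frac12}\div v\|_{2,2}\leq Ca.
\end{equation}
By the mass equation,
$\frac d{dt}\|\rho-\bar\rho\|_2^2=-\int\rho^2\div v\,dx$, whose time integral is
thus $o(1)$. This gives the bound for the density.

Next, let $A:=1+\|\nabla w\|_2^2+\nu\|\div w\|_2^2$. By \eqref{eq:z}, we have
$\|\nabla v\|_2^2\leq2A$. Agmon's inequality
$\|v\|_\infty^2\leq C\|v\|_2\|v\|_{H^2}$, together with \eqref{ell}, \eqref{eq:z} and
\eqref{basic}, yields
$$\|v\cdot\nabla v\|_2^2\leq Ca(a+\|Lw\|_2)\|\nabla v\|_2^2.$$
We apply \eqref{square} to $w$ and use \eqref{eq:w} and Young's inequality:
$$A'+\rho_*\|w_t\|_2^2+\frac1{2\rho^*}\|Lw\|_2^2
\leq Ca^2\|\nabla v\|_2^2\,A+C\|z_t\|_2^2.$$
As $\|z_t\|_{2,2}=o(1)$, Gronwall's lemma and \eqref{basic} give
$$A(t)+\|w_t,Lw\|_{2,2}^2\leq Ce^{Ca^4}(1+\|v_0\|_{H^1})^2.$$
By \eqref{ell}, \eqref{eq:z} and \eqref{basic}, this implies \eqref{E0}.

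Finally, since $q<3$, Ladyzhenskaya's inequality gives
\begin{equation}\label{conv}
N(t)\leq C\|v\|_{\infty,12}\|\nabla v\|_{q,4}
\leq Ct^{\frac1q-\frac14}\|v\|_{L_\infty(H^1)}
\|\nabla v\|_{\infty,2}^{\frac12}\|\nabla^2v\|_{2,2}^{\frac12},
\end{equation}
whence \eqref{eq:N}.
\end{proof}

\section{The Lam\'e system with a bounded density}\label{s:lin}

We use the following classical facts on the heat equation in $\T^2$ (see e.g.
\cite{PS}), with constants independent of $t$. If $g_t-\Delta g=h$ and $g(0)=0$, then
$\|g_t\|_{s,p}\leq C_{s,p}\|h\|_{s,p}$ for all $1<s,p<\infty$. Moreover,
\begin{gather}
\|\Delta e^{\tau\Delta}g_0\|_{L_q(\R_+\times\T^2)}\leq C\|g_0\|_W,\qquad
\|\Delta e^{\tau\Delta}g_0\|_q\leq C\tau^{-\frac1{q'}}e^{-\tau/2}\|\nabla g_0\|_2,
\label{heat}\\
\|g-\overline g\|_{L_\infty(0,t;W)}\leq
C\bigl(\|g(0)\|_W+\|g_t,\nabla^2g\|_{q,q}\bigr),\label{trace}
\end{gather}
where $\overline g$ is the space average of $g$; in \eqref{trace}, $g$ is
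continuous with values in $W$.

\begin{prop}\label{p:lin}
There exist $q\in(2,3)$ and $r\in(1,q')$, depending only on $\rho_*$ and $\rho^*$,
such that the following holds. Let $\nu\geq1$, let $\rho$ be measurable with
$\rho_*\leq\rho\leq\rho^*$, and let $f\in L_q((0,t)\times\T^2)$ and $g_0\in W$. Then
$$\rho g_t-Lg=f,\qquad g(0)=g_0$$
has a unique solution with $g_t,\nabla^2g\in L_q((0,t)\times\T^2)$, and
\begin{align}
\|g_t,Lg\|_{q,q}&\leq C\bigl(\|f\|_{q,q}+\|g_0\|_W
+\nu^{\frac1{q'}}\|\cQ g_0\|_W\bigr),\label{linq}\\
\|g_t,Lg\|_{r,q}&\leq Ct^{\frac1r-\frac1q}\bigl(\|f\|_{q,q}+\|\cP g_0\|_W\bigr)
+C\nu^{\frac1{r'}}\|\div g_0\|_2.\label{linr}
\end{align}
\end{prop}

\begin{proof}
Let $Sh:=\rho^*\psi_t$, where $\rho^*\psi_t-L\psi=h$ and $\psi(0)=0$. After a
dilation of time, $\cP\psi$ and $\cQ\psi$ each solve the heat equation, and such
a dilation does not change the operator norm of $h\mapsto\rho^*\psi_t$. So the
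norms of $S$ on $L_4(L_4)$ and $L_{8/7}(L_4)$ are bounded by an absolute constant
$\Lambda\geq1$. By \eqref{square}, its norm on $L_2(L_2)$ is at most $1$. Fix
$\theta\in(0,\frac12)$ with $\Lambda^\theta(1-\rho_*/\rho^*)<1$, and set
$$\frac1q:=\frac12-\frac\theta4\andf\frac1r:=\frac12+\frac{3\theta}8>\frac1{q'}\cdotp$$
By the Riesz-Thorin theorem for mixed norms \cite{BP}, the norm of $S$ on
$L_s(L_q)$ is at most $\Lambda^\theta$ for $s\in\{q,r\}$.

Write $g=\ell+\psi$ with
$\ell(\tau):=e^{\tau\Delta}\cP g_0+e^{\lambda\tau\Delta}\cQ g_0$, so that
$\ell_t=L\ell$. In terms of $h=\rho^*\psi_t-L\psi$, the system becomes
$$h-(1-\rho/\rho^*)Sh=f+(1-\rho)\ell_t.$$
It is uniquely solvable in $L_s(L_q)$ by a Neumann series. Since
$Lg=\rho g_t-f$, we get
$$\|g_t,Lg\|_{s,q}\leq C\bigl(\|f\|_{s,q}+\|\ell_t\|_{s,q}\bigr),\qquad s\in\{q,r\}.$$
It remains to bound $\ell_t$. By rescaling time,
$$\|\partial_\tau e^{\lambda\tau\Delta}\cQ g_0\|_{s,q}\leq
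\lambda^{\frac1{s'}}\|\Delta e^{\tau\Delta}\cQ g_0\|_{L_s(\R_+;L_q)}.$$
For $s=q$, the first inequality of \eqref{heat} gives \eqref{linq}. For $s=r$, we
bound this term by the second one, as $r<q'$ and
$\|\nabla\cQ g_0\|_2=\|\div g_0\|_2$. For $f$ and for the part $\cP g_0$, we use
$\|\cdot\|_{r,q}\leq t^{1/r-1/q}\|\cdot\|_{q,q}$. This gives \eqref{linr}.
\end{proof}

\section{Closing the bootstrap}\label{s:boot}

We now prove the existence part of Theorem \ref{th:1}, with $q$ and $r$ given by
Proposition \ref{p:lin}. Recall that if $v\in L_1(0,t;W^2_q)$, the mass equation
has a unique solution in $\cC([0,t];W^1_q)$, and that
\begin{equation}\label{transport}
\begin{gathered}
e^{-D}\min\rho_0\leq\rho\leq e^D\max\rho_0\with
D:=\|\div v\|_{1,\infty}\leq C\|\nabla\div v\|_{1,q},\\
\|\nabla\rho(t)\|_q\leq\bigl(\|\nabla\rho_0\|_q
+\|\rho\|_{\infty,\infty}\|\nabla\div v\|_{1,q}\bigr)e^{C\|\nabla v\|_{1,\infty}}.
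\end{gathered}
\end{equation}
In the first three steps, $(\rho,v)$ is a solution satisfying \eqref{H} on $[0,t]$.

\subsubsection*{Step 1. Lipschitz bound for the velocity}
By \eqref{eq:z} and \eqref{E0}, we have $\|z_t\|_{q,q}=\cO(\nu^{-1})$. Since
$1/r'<1/2$, we also have $\nu^{1/r'}\|\div w_0\|_2=o(1)$. Hence \eqref{linr},
applied to \eqref{eq:w}, gives
$$\|Lw\|_{1,q}\leq t^{\frac1{r'}}\|Lw\|_{r,q}
\leq Ct^{\frac1{q'}}\bigl(\|v_0\|_W+N(t)\bigr)+o(1).$$
The right-hand side is $\cO(1)$ by \eqref{eq:N}. Going back to $v=w+z$ with
\eqref{ell} and \eqref{eq:z}, we obtain $\|\nabla\div v\|_{1,q}=\cO(\nu^{-1})$ and
\begin{equation}\label{lip}
\|\nabla v\|_{1,\infty}\leq C\|\nabla^2v\|_{1,q}
\leq Ct^{\frac1{q'}}\bigl(\|v_0\|_W+N(t)\bigr)+o(1).
\end{equation}

\subsubsection*{Step 2. Bounds for the density}
We insert these bounds and \eqref{eq:N} in \eqref{transport}. For large $\nu$,
we get $\frac32\rho_*\leq\rho\leq\frac23\rho^*$ and
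$$\|\nabla\rho(t)\|_q\leq\bigl(\|\nabla\rho_0\|_q+o(1)\bigr)
e^{t^{1/q'}I(t)+o(1)}\leq R(t).$$
This is \eqref{E2}. \emph{The function $R$ does not depend on $M$.} We may thus
choose $M:=2R(T)$, and then $\nu_0$ so that all the above holds for
$\nu\geq\nu_0$. Under \eqref{H}, we then have
\begin{equation}\label{better}
\tfrac32\rho_*\leq\rho\leq\tfrac23\rho^*\andf\|\nabla\rho\|_q\leq M/2.
\end{equation}

\subsubsection*{Step 3. The $L_q$ estimate for the velocity}
We apply \eqref{linq} to $v$ itself, with $f=-\rho v\cdot\nabla v-\nabla P$, and
use \eqref{ell} and \eqref{trace}. The average of $v$ is controlled by the
conservation of $\int\rho v\,dx$, which gives
$|\overline v|\leq C(\|v_0\|_2+\|v-\overline v\|_2)$. Hence
\begin{equation}\label{eq:V}
V(t)\leq C\bigl(\|v_0\|_W+\nu^{\frac1{q'}}\|\cQ v_0\|_W+N(t)
+C_Pt^{\frac1q}\|\nabla\rho\|_{\infty,q}\bigr),
\end{equation}
and \eqref{E1} follows from \eqref{eq:N} and \eqref{E2}.

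\subsubsection*{Step 4. Construction of the solution}
Fix $\nu\geq\nu_0$, and let $B$ be the right-hand side of \eqref{E1} at time $T$.
We claim that there is $\tau>0$ such that any data $(\rho_1,v_1)$ satisfying
\eqref{better} and $\|v_1\|_W\leq B$ generate a solution on $[0,\tau]$ satisfying
\eqref{class} and \eqref{H}. Granting this, Steps 1 to 3 show that the claim
applies successively at times $0,\tau,2\tau,\dots$, until $T$ is reached.

The claim is the usual local existence result, and we recall its proof. The set
of fields $\tilde v$ on $[0,\tau]$ with $\tilde v(0)=v_1$ and
$\|\tilde v_t,\nabla^2\tilde v\|_{q,q}\leq B'$ is convex, bounded in
$L_\infty(0,\tau;W)$ and compact in $\cC([0,\tau]\times\T^2)$. Given such a
$\tilde v$, let $\rho$ solve the mass equation with velocity $\tilde v$ and datum
$\rho_1$, and let $v$ solve
$$\rho v_t-Lv=f:=-\rho\tilde v\cdot\nabla\tilde v-\nabla P(\rho),\qquad v(0)=v_1.$$
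As $\|\nabla^2\tilde v\|_{1,q}\leq\tau^{1/q'}B'$, \eqref{transport} gives \eqref{H} for
small $\tau$. As $W\hookrightarrow W^1_q\hookrightarrow L_\infty$, we also have
$\|f\|_{q,q}\leq1$ for small $\tau$. By \eqref{linq}, $v$ lies in the same set if
$B':=C(1+\nu B)$. The map $\tilde v\mapsto v$ is continuous: if
$\tilde v_n\to\tilde v$, then $(\rho_n,v_n)$ converges uniformly along
subsequences, and every limit solves the two linear problems for $\tilde v$,
which have only one solution. Schauder's theorem provides a fixed point.

\section{Uniqueness and the incompressible limit}

Both follow from one stability inequality. Let $(\rho,v)$ be the solution just
constructed. With $\dot v:=v_t+v\cdot\nabla v$ and $\pi:=P(\rho)-\nu\div v$, we have
$\rho\dot v-\Delta v+\nabla\pi=0$. Let $(\eta,u,\Pi)$ have the same initial data and
satisfy
$$\eta_t+\div(\eta u)=0,\qquad\eta(u_t+u\cdot\nabla u)-\Delta u+\nabla\Pi=0,$$
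with $\rho_*\leq\eta\leq\rho^*$, $u_t,\nabla^2u,\nabla\Pi\in L_2((0,T)\times\T^2)$ and
$\div u\in L_1(0,T;L_\infty)$. The differences $b:=\rho-\eta$ and $d:=v-u$ solve
\begin{gather*}
b_t+\div(bu)=-\div(\rho d),\\
\eta(d_t+u\cdot\nabla d)-\Delta d+\nabla(\pi-\Pi)=-b\dot v-\eta\,d\cdot\nabla v.
\end{gather*}
We test these equations by $b$ and $d$; the first computation is justified by
the renormalization property of \cite{DL}. For $X:=\int(b^2+\eta|d|^2)\,dx$, this gives
\begin{multline*}
\tfrac12X'+\|\nabla d\|_2^2\leq
\|b\|_2\bigl(\|\div(\rho d)\|_2+\|\dot v\cdot d\|_2\bigr)\\
+\bigl(\|\nabla v\|_\infty+\|\div u\|_\infty\bigr)X
-\int_{\T^2}\nabla(\pi-\Pi)\cdot d\,dx.
\end{multline*}
By \eqref{prod}, $\|\dot v\cdot d\|_2\leq C\|\dot v\|_q\|d\|_{H^1}$ and Young's inequality,
\begin{equation}\label{stab}
X'+\|\nabla d\|_2^2\leq HX-2\int_{\T^2}\nabla(\pi-\Pi)\cdot d\,dx,
\end{equation}
where
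$H:=C(1+\|\nabla\rho\|_q^2+\|\dot v\|_q^2+\|\nabla v\|_\infty+\|\div u\|_\infty)$
belongs to $L_1(0,T)$.

\subsubsection*{Uniqueness}
If $(\eta,u)$ is another solution of \eqref{CNS} in the class of Theorem
\ref{th:1}, then $\Pi=P(\eta)-\nu\div u$, and the last term of \eqref{stab} equals
$$2\int_{\T^2}\bigl(P(\rho)-P(\eta)\bigr)\div d\,dx-2\nu\|\div d\|_2^2\leq C_P^2X.$$
Hence $X\equiv0$, which completes the proof of Theorem \ref{th:1}.\qed

\subsubsection*{Convergence}
Assume that $\div v_0=0$. By \cite[Theorem 2.1]{DM-vac}, System \eqref{INS} with
bounded density and $H^1$ velocity at $t=0$ has a unique global solution, for
which $\sqrt\eta\,u_t$, $\nabla^2u$ and $\nabla\Pi$ are in $L_2((0,T)\times\T^2)$. As
$\eta$ keeps the bounds of $\rho_0$, Inequality \eqref{stab} applies. We now take
$t=T$ in all the norms. Since $\cQ v_0=0$, the bounds \eqref{E2}, \eqref{E1} and
\eqref{eq:N} are uniform in $\nu$, and give
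$$\int_0^TH\,dt+\|\nabla\pi\|_{2,2}+\nu\|\cQ v\|_{2,2}\leq C_{0,T}.$$
In the last term of \eqref{stab}, one may replace $d$ by $\cQ d=\cQ v$. So
Gronwall's lemma yields
$$\sup_{[0,T]}X+\|\nabla d\|_{2,2}^2\leq
C_{0,T}\bigl(1+\|\nabla\Pi\|_{2,2}\bigr)\nu^{-1}.$$
In particular $v_\nu\to u$, so that $u$ inherits the bound \eqref{E0}, and
\eqref{INS} gives $\|\nabla\Pi\|_{2,2}\leq CE^2$. Finally, $\cP v-u=\cP d$, and the
terms with $\cQ v$ in Theorem \ref{th:2} are bounded by \eqref{E0}. This proves
Theorem \ref{th:2}.\qed

\appendix
\section{The original form of the bounds for short times}

We check \eqref{old} for $0<t\leq\min(1,T)$. Set
$$m:=\|v_0\|_W,\qquad K:=tE^2\andf Z:=t^{\frac1{q'}}m+te^K.$$
By increasing the constant in $I_0$, we can make $t^{1/q'}I_0(t)$ exceed any fixed
multiple of $Z$. In view of Step 2 and of \eqref{eq:V}, it thus suffices to prove
\begin{equation}\label{goal}
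\|\nabla v\|_{1,\infty}\leq CZ+o(1)\andf
N(t)\leq C\bigl(m+t^{\frac1q}e^Z\bigr)+Ct^{\frac1q-\frac14}V(t),
\end{equation}
where the last term is allowed only for $t\leq t_0$, with $t_0=t_0(\rho_*,\rho^*)$
so small that it can be absorbed in \eqref{eq:V}. Put
$$\delta:=\frac12-\frac1q,\qquad\gamma:=\frac{1-2\delta}{1+4\delta}\andf
\sigma:=\frac{\gamma\delta}4\cdotp$$

\subsubsection*{First case: $t\leq t_0$ and $Z\leq t^{-\sigma}$}
Then $m\leq t^{-1/q'-\sigma}$ and $te^{\|v_0\|_2^4}\leq K\leq2/t$, so that
$a=1+\|v_0\|_2\leq Ct^{-\sigma}$. As $1/q=\gamma(1/q'+\delta)$, we get
\begin{equation}\label{small}
t^{\frac1q}a(1+m)^\gamma\leq Ct^{2\sigma}.
\end{equation}
Let $g$ solve $\rho g_t-Lg=-\rho v\cdot\nabla v$ with $g(0)=\cP v_0$. By \eqref{linq}
and \eqref{trace}, $\|g(\tau)\|_W\leq C(m+N(\tau))$ for $\tau\leq t$. The field
$y:=w-g$ solves $\rho y_t-Ly=-\rho z_t$ with $y(0)=\cQ w_0$. By \eqref{linr}, we have
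$\|y\|_{\infty,2}+\|\nabla^2y\|_{r,q}=o(1)$, and by \eqref{square}, $y$ is $\cO(1)$ in
$L_\infty(H^1)\cap L_2(H^2)$. Interpolation gives
$\|y\|_{\infty,12}+\|\nabla y\|_{q,4}=o(1)$, and the same holds for $z$. As
$v-g=y+z$, it follows that $\|g\|_{\infty,2}\leq Ca$ and
$$\|v\cdot\nabla v-g\cdot\nabla g\|_{q,q}\leq\varepsilon
\quad\hbox{for some positive }\ \varepsilon=o(1).$$
With $1/k:=1/2-2\delta$, we have $W\hookrightarrow W^1_k$, and the
Gagliardo-Nirenberg inequality gives
$$\|g\cdot\nabla g\|_q\leq\|g\|_{1/\delta}\|\nabla g\|_k
\leq C\|g\|_2^{1-\gamma}\|g\|_W^{1+\gamma}.$$
Therefore $N(\tau)\leq Ct^{1/q}a\,(m+N(\tau))^{1+\gamma}+\varepsilon$ for all
$\tau\leq t$. If $t_0$ is small, \eqref{small} shows that the continuous function
$N$, which starts from $0$, cannot reach the value $m+2\varepsilon$. The first
part of \eqref{goal} now follows from \eqref{lip}. The second is clear if
$m\geq1$. If $m\leq1$, then $E\leq C$, and \eqref{conv} gives
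$N(t)\leq Ct^{1/q-1/4}V(t)$.

\subsubsection*{Second case: $t\geq t_0$ or $Z\geq t^{-\sigma}$}
Since $Z\geq t$, we have $1\leq1/t\leq CZ^{1/\sigma}$ in both situations. Hence
$K\leq\log(Z/t)\leq CZ$ and, by \eqref{eq:N},
$$N(t)\leq CK/t\leq CZ^{1+\frac1\sigma}\leq Ct^{\frac1q}Z^{1+\frac2\sigma}
\leq Ct^{\frac1q}e^Z.$$
Moreover, \eqref{E0} and \eqref{lip} give
$$\|\nabla^2v\|_{1,2}\leq K^{\frac12}\leq CZ^{\frac12}\andf
\|\nabla^2v\|_{1,q}\leq CZ^{1+\frac1\sigma}.$$
Interpolating with the weight $\sigma/(\sigma+2)$ on the second bound, we find
$\|\nabla^2v\|_{1,p}\leq CZ$ for some $p\in(2,q)$ depending only on $q$. Thus
$\|\nabla v\|_{1,\infty}\leq CZ$, and \eqref{goal} is proved.\qed

\end{document}
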